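\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\K{\mathcal{K}}
\def\Z{\mathcal{Z}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\bj{\mathbf{j}}
\def\ve{\varepsilon}
\def\x{\times}
\def\sm{\setminus}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\cs{\mathbin{\#}}

\title[Neighbourly polytopes and connected sums]{Moment-angle manifolds of neighbourly polytopes: torsion and diffeomorphism classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


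\begin{document}

\begin{abstract}
We prove that every finite connected $2$-dimensional complex is, up to homotopy and a wedge of circles, a full subcomplex of the boundary of a neighbourly simplicial $5$-polytope. We deduce that in every odd dimension $n\ge5$ the moment-angle manifolds of dual neighbourly $n$-polytopes have arbitrary torsion in homology. This disproves the odd-dimensional case of the Bosio--Meersseman conjecture.

We also find the diffeomorphism types of all these manifolds. Each of them is a connected sum of products of two spheres and doubles of thickened Moore spaces, and is determined by its homology groups.
\end{abstract}

\maketitle

\section{Introduction}
Toric topology attaches to a simplicial complex $\K$ with $m$ vertices a space $\Z_\K$ with an action of the $m$-torus, called the moment-angle complex~\cite{BP}. When $\K$ triangulates $S^{n-1}$, this space is a closed manifold of dimension $m+n$. When $\K=\K_P$ is dual to the boundary of a simple $n$-polytope $P$, the manifold is cut out smoothly in $\C^m$ by Hermitian quadrics and is written~$\Z_P$.

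The first manifolds of this kind to be identified were connected sums of products of spheres~\cite{M,Lo}. Bosio and Meersseman~\cite{BM} showed that no such description is possible in general, since $H_*(\Z_P)$ can contain any torsion. They also singled out a large class of polytopes for which they expected it to hold. A sphere $\K$ of dimension $n-1$ is \emph{neighbourly} if any $\lfloor n/2\rfloor$ of its vertices span a simplex, and $P$ is \emph{dual neighbourly} if $\K_P$ is neighbourly. The conjecture of~\cite[\S11]{BM}, in the form stated in~\cite{KP}, says that $\Z_P$ is a connected sum of products of spheres whenever $P$ is dual neighbourly. The condition is empty for $n\le3$, so we assume $n\ge4$.

Gitler and L\'opez de Medrano~\cite[Theorem~1.3]{GL} proved the conjecture for even~$n$, which is the case for which they quote it. Their theorem has since been extended to nonpolytopal spheres: up to rational homotopy by Amelotte and Briggs~\cite{AB}, up to homotopy by Membrillo Solis and Theriault~\cite{MT}, and up to diffeomorphism, for starshaped spheres, by Kovyrshina and Panov~\cite{KP}.

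The odd-dimensional case has remained open. In~\cite[Theorem~1.4]{GL} it is proved under the hypothesis that the homology is torsion-free. The authors note that the examples with torsion in~\cite{BM} are not neighbourly, so that this hypothesis might be redundant. The same hypothesis appears in~\cite[\S6]{KP}, with the observation that a neighbourly example containing $\R P^2$ as a full subcomplex would refute the conjecture. In~\cite{MT} the homotopy type of $\Z_\K$ for odd $n$ is left as unknown.

In this paper we settle the odd-dimensional case. Our first result shows that neighbourly $5$-polytopes contain not only $\R P^2$, but every $2$-dimensional homotopy type.

\begin{theorem}[Theorem~\ref{universal}]
Let $\Gamma$ be a finite connected $2$-dimensional simplicial complex. There is a dual neighbourly simple $5$-polytope $P$ such that $\K_P$ has a full subcomplex homotopy equivalent to the wedge of $\Gamma$ and a number of circles.
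\end{theorem}

The dimension of $\Gamma$ cannot be raised, by Alexander duality (Lemma~\ref{range}). A lifting construction carries the result to higher dimensions, and the conjecture fails in all of them.

\begin{theorem}[Theorem~\ref{torsion}]
For every odd $n\ge5$ and every finite abelian group $G$ there is a dual neighbourly simple $n$-polytope $P$ such that $G$ is a direct summand of a homology group of~$\Z_P$. If $G\ne0$, then $\Z_P$ is not homotopy equivalent to a connected sum of products of spheres.
\end{theorem}

We then prove the statement that replaces the conjecture. For a prime power $q$ and $j,j'\ge2$ we construct a closed manifold $E_q^{j,j'}$ of dimension $j+j'+1$. It is the double of a thickened Moore space, and its only homology between the bottom and top degrees is a copy of $\ZZ/q$ in each of the degrees $j$ and~$j'$.

\begin{theorem}[Theorem~\ref{classif}]
Let $P$ be a dual neighbourly simple polytope of odd dimension $n\ge5$. Then $\Z_P$ is diffeomorphic to a connected sum of products of two spheres and manifolds $E_q^{j,j'}$. Two such manifolds $\Z_P$ are diffeomorphic if and only if their graded homology groups are isomorphic.
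\end{theorem}

The summands are listed explicitly in terms of the full subcomplexes of $\K_P$. The theorem also holds for all neighbourly PL spheres of even dimension at least~$4$, with a suitable smooth structure on~$\Z_\K$. Together with~\cite[Theorem~1.3]{GL}, it describes $\Z_P$ for every dual neighbourly polytope of dimension at least~$4$. Example~\ref{smallex} gives a counterexample to the conjecture with $27$ facets.

Our $5$-polytopes come from two cyclic $4$-polytopes placed in parallel hyperplanes, with the low and high powers of the moment curve interchanged in one of them. The triangles joining the two then record additive relations $x+y=z$ between real numbers, and such relations can encode any $2$-complex. Pairs of moment curves in parallel hyperplanes were used for a different purpose in~\cite{KT}, and the encoding is close to the universal ambient group of additive combinatorics~\cite[Chapter~5]{TV}. The lifting construction is a version of Padrol's Gale sewing~\cite{P} in which we keep track of a full subcomplex. The classification follows the induction of~\cite[\S1]{GL}, which doubles one variable at a time; the new point is to carry Moore spaces through it.

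\section{Preliminaries and notation}

Homology is taken with integer coefficients. For manifolds, $\cong$ denotes diffeomorphism, and corners are rounded without mention. The \emph{double} of a compact manifold $W$ is $\partial(W\x D^1)$.

Let $\K$ be a simplicial complex on $[m]=\{1,\ldots,m\}$, and let $\K_I$ be its full subcomplex on $I\subset[m]$. The moment-angle complex and its real version are the polyhedral products $\Z_\K=(D^2,S^1)^\K$ and $\cR_\K=(D^1,S^0)^\K$, see~\cite[Chapter~4]{BP}. There are isomorphisms
\begin{equation}\label{hochster}
  H_j(\Z_\K)\cong\bigoplus_{I\subset[m]}\wt H_{j-|I|-1}(\K_I),\qquad
  H_j(\cR_\K)\cong\bigoplus_{I\subset[m]}\wt H_{j-1}(\K_I),
\end{equation}
see~\cite[Theorem~4.5.8]{BP} and~\cite{BBCG}. If $\K$ is an $(n-1)$-sphere, Alexander duality gives
\begin{equation}\label{alexander}
  \wt H_i(\K_I)\cong\wt H^{n-2-i}(\K_{[m]\sm I}).
\end{equation}

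We call $\K$ \emph{$k$-neighbourly} if any $k$ vertices span a simplex. A simplicial polytope is $k$-neighbourly, or neighbourly, if its boundary complex is. The boundary complex of a simplicial polytope is $\K_P$ for the polar simple polytope~$P$.

\begin{lemma}\label{range}
Let $\K$ be a neighbourly sphere of dimension $2k$, and let $I$ be a nonempty proper subset of $[m]$. Then $\wt H_i(\K_I)=0$ for $i\ne k-1,k$, and $\wt H_k(\K_I)$ is free.
\end{lemma}

\begin{proof}
Both $\K_I$ and $\K_{[m]\sm I}$ contain the $(k-1)$-skeleton of the simplex on their vertices. Hence their reduced homology and cohomology vanish below degree $k-1$, and their cohomology in degree $k-1$ is free. Now apply~\eqref{alexander} with $n=2k+1$.
\end{proof}

A set of vertices of a full-dimensional polytope $C$ lies in a proper face if and only if it is annihilated by a nonzero affine function that is nonnegative on~$C$. We make polytopes simplicial by the classical operation of pulling the vertices one after another.

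\begin{lemma}[{see \cite[\S2.5]{MS}, \cite[\S4.3]{DRS}}]\label{pull}
Let $C$ be an $n$-polytope with linearly ordered vertices. There is a triangulation $\K$ of $\partial C$ without new vertices, the \emph{pulling triangulation}, which is isomorphic to the boundary complex of a simplicial $n$-polytope and has the following properties:
\begin{itemize}
\item[(1)] every proper face of $C$ that is a simplex belongs to $\K$;
\item[(2)] every simplex of $\K$ lies in a proper face of $C$;
\item[(3)] if a facet $\Phi$ of $C$ is a simplicial polytope with first vertex $v$, then the simplices of $\K$ in $\Phi$ are $\sigma$ and $\sigma\cup\{v\}$, where $\sigma$ is a face of $\Phi$ not containing~$v$.
\end{itemize}
\end{lemma}

\section{Five-dimensional neighbourly polytopes: full subcomplexes}

We begin with a family of neighbourly $5$-polytopes whose triangles can be read off from sums of real numbers.

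\begin{constr}\label{cayley}
A \emph{weighted set} is a finite set $A\subset\R$, $|A|\ge3$, with numbers $r_a>0$, $a\in A$, such that the segments $[a-2r_a,a+2r_a]$ are pairwise disjoint. Let $\wh A$ be the union of $A$ and the set of endpoints of these segments.

Given weighted sets $A,B$ and $\delta>0$, let $C_\delta\subset\R^5$ be the convex hull of the points
\[
  (0,a,a^2,a^3,a^4),\quad a\in\wh A,\qquad\text{and}\qquad
  (1,\delta b^3,\delta b^4,b,b^2),\quad b\in\wh B .
\]
We label these points by the disjoint union $\wh A\sqcup\wh B$. The polytope $C_\delta$ is $5$-dimensional, and $\wh A$ and $\wh B$ span two of its facets, which are cyclic $4$-polytopes.

An affine function on $\R^5$ restricts to a polynomial $F(t)=\sum_{i=0}^4F_it^i$ on $\wh A$ and to a polynomial $G(t)=\sum_{i=0}^4G_it^i$ on~$\wh B$. This identifies affine functions with the pairs $(F,G)$ satisfying
\begin{equation}\label{FG}
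  G_1=F_3,\quad G_2=F_4,\quad G_3=\delta F_1,\quad G_4=\delta F_2.
\end{equation}
The constant terms are arbitrary. Conditions~\eqref{FG} are preserved by the substitution $(F,G)\mapsto(G,\delta F)$, so the construction is symmetric in $A$ and~$B$.
\end{constr}

A \emph{mixed triple} $\{u,u',w\}$ consists of two distinct points $u,u'$ of one of the sets $A,B$ and a point $w$ of the other.

\begin{prop}\label{triangles}
Let $A,B$ be weighted sets such that $|u+u'-w|\ne r_u+r_{u'}+r_w$ for all mixed triples, and let $a_0\in A$. There is a neighbourly simplicial $5$-polytope with vertex set $\wh A\sqcup\wh B$ whose triangles with vertices in $A\sqcup B$ are exactly the following:
\begin{itemize}
\item[(a)] the triples in $A$ containing $a_0$;
\item[(b)] the mixed triples with
\begin{equation}\label{rule}
  |u+u'-w|<r_u+r_{u'}+r_w.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
We examine the faces of $C_\delta$ for small $\delta$ and then pull its vertices.

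\smallskip
\emph{Edges.} For distinct $a,a'\in\wh A$ take $F=(t-a)^2(t-a')^2$, and let $G$ be given by~\eqref{FG} with a large constant term. This shows that $\{a,a'\}$ is an edge. By symmetry, so is any pair in~$\wh B$. For $a\in\wh A$ and $b\in\wh B$ the polynomials
\begin{align*}
  F&=F_0+t^2-2at+\sqrt\delta\,(t^4-2bt^3),\\
  G&=G_0+\sqrt\delta\,\bigl(t^2-2bt+\sqrt\delta\,(t^4-2at^3)\bigr)
\end{align*}
satisfy~\eqref{FG}. For small $\delta$ the minimum of $F$ on $\wh A$ is attained only at $a$, and the minimum of $G$ on $\wh B$ only at~$b$. Choosing $F_0,G_0$ so that both minima are zero, we see that $\{a,b\}$ is an edge. Thus all points of $\wh A\sqcup\wh B$ are vertices of $C_\delta$, and any two span an edge.

\smallskip
\emph{Roots.} Let a nonzero polynomial $F$ be nonnegative on $\wh A$ and vanish at $a\in A$. Then $F/(t-a)$ is nonpositive at $a-2r_a$ and nonnegative at $a+2r_a$. So $F$ has at least two roots in $[a-2r_a,a+2r_a]$, counted with multiplicity. In particular, if $\deg F\le4$, then $F$ cannot vanish at three points of~$A$.

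\smallskip
\emph{Mixed triples.} By symmetry it is enough to treat $\{a,a',b\}$ with $a,a'\in A$ and $b\in B$. Consider the polynomials
\begin{equation}\label{quartic}
  F=(t-a)(t-\rho)(t-a')(t-\rho'),\qquad |\rho-a|\le2r_a,\quad|\rho'-a'|\le2r_{a'},
\end{equation}
and put $s=\frac12(a+\rho+a'+\rho')$. Then $F_4=1$ and $F_3=-2s$, so~\eqref{FG} gives
\begin{equation}\label{Gapprox}
  G=\mathrm{const}+(t-s)^2+O(\delta)\quad\text{on }\wh B,
\end{equation}
uniformly in $\rho,\rho'$. Note that $|s-a-a'|\le r_a+r_{a'}$.

Suppose that~\eqref{rule} holds. Then we can choose $\rho,\rho'$ with both inequalities in~\eqref{quartic} strict and with $|s-b|<r_b$. The polynomial $F$ is positive on $\wh A\sm\{a,a'\}$, and $b$ is the unique point of $\wh B$ nearest to~$s$. For small $\delta$ we can therefore choose $G_0$ so that $G$ vanishes at $b$ and is positive on $\wh B\sm\{b\}$. Hence $\{a,a',b\}$ is a triangular face of~$C_\delta$.

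Conversely, suppose that $\{a,a',b\}$ lies in a proper face, and let $(F,G)\ne0$ be nonnegative on $C_\delta$ and zero on this triple. If $F=0$, then $G$ is constant and vanishes at $b$, which is impossible. So $F\ne0$, and by the count of roots $F$ is a multiple of a polynomial~\eqref{quartic}. The factor is positive, as one sees by evaluating at a third point of~$A$. We may assume that it is~$1$. By~\eqref{Gapprox},
\[
  0\le G(b\pm2r_b)-G(b)=4r_b\bigl(r_b\pm(b-s)\bigr)+O(\delta).
\]
Thus $|b-s|\le r_b+O(\delta)$, and $|a+a'-b|\le r_a+r_{a'}+r_b+O(\delta)$. For small $\delta$ this implies~\eqref{rule}, since equality is excluded.

\smallskip
\emph{Pulling.} Fix $\delta$ small enough for the finitely many statements above. Order the vertices so that $a_0$ is first in $\wh A$ and a point of $\wh B\sm B$ is first in~$\wh B$, and let $\K$ be the pulling triangulation of $\partial C_\delta$. By Lemma~\ref{pull}\,(1),\,(2), it is $2$-neighbourly and its mixed triangles are those in~(b). By the count of roots, no triple in $A$ or in $B$ is a face of the corresponding cyclic facet. By Lemma~\ref{pull}\,(3), a triple in $A$ belongs to $\K$ if and only if it contains $a_0$, and no triple in $B$ belongs to~$\K$.
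\end{proof}

\begin{constr}
Let $X,Y,Z$ be nonempty finite sets of integers. The $2$-dimensional cell complex $\Lambda(X,Y,Z)$ has three vertices $e_0,e_1,e_2$. Its edges from $e_0$ to $e_1$ are indexed by $X$, those from $e_1$ to $e_2$ by $Y$, and those from $e_0$ to $e_2$ by~$Z$. For every $(x,y,z)\in X\x Y\x Z$ with $x+y=z$, a $2$-cell is attached along the triangle formed by the edges $x,y,z$.
\end{constr}

\begin{lemma}\label{encode}
For every finite connected $2$-dimensional simplicial complex $\Gamma$ there are $X,Y,Z$ such that $\Lambda(X,Y,Z)$ is homotopy equivalent to the wedge of $\Gamma$ and a number of circles.
\end{lemma}

\begin{proof}
Assign distinct powers of ten $f(\sigma)$ to the nonempty simplices $\sigma$ of~$\Gamma$. These numbers satisfy no nontrivial linear relation with integer coefficients of absolute value at most~$3$. Writing $u$, $v$, $w$ for a vertex, an edge and a triangle of $\Gamma$, put
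\begin{gather*}
  X=\{f(v)-f(u)\colon u\subset v\},\qquad Y=\{f(w)-f(v)\colon v\subset w\},\\
  Z=\{f(w)-f(u)\colon u\subset w\}.
\end{gather*}
The elements of $X\sqcup Y\sqcup Z$ correspond bijectively to the edges of the barycentric subdivision of~$\Gamma$. An equality
\[
  \bigl(f(v)-f(u)\bigr)+\bigl(f(w')-f(v')\bigr)=f(w'')-f(u'')
\]
forces $v=v'$, $u=u''$ and $w'=w''$. So the solutions of $x+y=z$ correspond to the flags $u\subset v\subset w$, that is, to the triangles of the subdivision. Therefore $\Lambda(X,Y,Z)$ is obtained from $\Gamma$ by identifying the barycentres of all simplices of the same dimension. Identifying two points of a connected complex adds a circle as a wedge summand.
\end{proof}

\begin{thm}\label{universal}
Let $\Gamma$ be a finite connected $2$-dimensional simplicial complex. There is a neighbourly simplicial $5$-polytope whose boundary complex has a proper full subcomplex homotopy equivalent to the wedge of $\Gamma$ and a number of circles.
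\end{thm}

\begin{proof}
Take $X,Y,Z$ from Lemma~\ref{encode}. Choose an integer $N\ge1$ such that all three sets lie in $[-N,N]$, and put $R=100N$. Define
\[
  A=(R+X)\cup(-R+Y)\cup\{a_0\},\qquad B=Z\cup\{c_+,c_-\},
\]
where $a_0=10R$ and $c_\pm=\pm R$. Give $c_\pm\in B$ the weight $3N$, and give all other points of $A\sqcup B$ the weight~$\frac1{10}$. These are weighted sets. We denote the points $R+x$ and $-R+y$ of $A$ simply by $x$ and $y$ when they are used as vertices.

Every point of $A\sqcup B$ is within $N$ of a multiple $\lambda R$; call $\lambda$ its level. The levels in $A$ are $1,-1,10$, and those in $B$ are $0,1,-1$. The right hand side of~\eqref{rule} is less than $7N$. So the left hand side exceeds it unless the levels of $u$ and $u'$ add up to the level of~$w$. This leaves three kinds of mixed triples.

For $\{x,y,z\}$ the inequality~\eqref{rule} reads $|x+y-z|<\frac3{10}$, and holds if and only if $x+y=z$. For $\{c_+,z,x\}$ and $\{c_-,z,y\}$ its left hand side is at most $2N$ and its right hand side exceeds $3N$, so it always holds. Equality never occurs, and Proposition~\ref{triangles} applies. Let $L$ be the resulting full subcomplex on $A\sqcup B$. Its $1$-skeleton is a complete graph, and its triangles are
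\begin{itemize}
\item[(i)] $\{a_0,a,a'\}$ for all distinct $a,a'\in X\sqcup Y$;
\item[(ii)] $\{c_+,x,z\}$ and $\{c_-,y,z\}$ for all $x\in X$, $y\in Y$, $z\in Z$;
\item[(iii)] $\{x,y,z\}$ with $x+y=z$.
\end{itemize}
There are no tetrahedra in $L$. Indeed, in a tetrahedron containing $a_0$ the opposite triangle would lie in $X\sqcup Y$. In any other tetrahedron, each of the four triangles would have exactly one vertex in~$Z$. Both are impossible.

The triangles~(i) and~(ii) form three cones with apices $a_0,c_+,c_-$. Collapse each of these triangles through the edge opposite to the apex. The union of the cones then retracts by deformation onto the graph made of the paths
\[
  c_+\,x\,a_0\quad(x\in X),\qquad a_0\,y\,c_-\quad(y\in Y),\qquad c_+\,z\,c_-\quad(z\in Z).
\]
This graph is the $1$-skeleton of $\Lambda(X,Y,Z)$. The retraction takes the boundary of a triangle~(iii) to the loop formed by the three paths through $x$, $y$ and~$z$. Hence the union of all triangles of $L$ is homotopy equivalent to $\Lambda(X,Y,Z)$. It is connected and contains all vertices of $L$, so each remaining edge adds a circle. Lemma~\ref{encode} finishes the proof.
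\end{proof}

\section{Neighbourly polytopes of arbitrary odd dimension}

The next lemma raises the dimension by two and suspends a given full subcomplex.

\begin{lemma}\label{lift}
Let $\K$ be the boundary complex of a $k$-neighbourly simplicial $n$-polytope on $[m]$, $k\ge1$, and let $I$ be a nonempty proper subset of $[m]$. There is a $(k+1)$-neighbourly simplicial $(n+2)$-polytope with vertex set $[m]\sqcup\{p,p'\}$ whose boundary complex $\K'$ satisfies
\[
  \K'_{I\cup\{p\}}\simeq\K'_I\vee\Sigma\K_I.
\]
\end{lemma}

\begin{proof}
Number the vertices so that $1\notin I$. Place the polytope in an affine hyperplane of $\R^{n+1}$ missing the origin, and let $v_1,\ldots,v_m$ be its vertices. For each $\sigma\in\K$, including $\sigma=\varnothing$, fix a linear function $\psi_\sigma$ which is zero on $v_i$ for $i\in\sigma$ and positive on the other~$v_i$. For small $\ve>0$ consider the vectors
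\[
  v_i'=\bigl(v_i,\ (m+1-i)\ve^i,\ -i\ve^i\bigr),\qquad p=(0,1,0),\qquad p'=(0,0,1)
\]
in $\R^{n+1}\x\R\x\R$. We write linear functions on this space as triples $(\varphi,s,t)$. The function $(\psi_\varnothing,\eta,\eta)$ with small $\eta>0$ is positive on all these vectors. So they generate a pointed cone, whose cross-section is an $(n+2)$-polytope~$C$. We establish three properties of~$C$.

\smallskip
(1) \emph{If $\sigma\in\K$, then $\sigma\cup\{p,p'\}$ spans a simplex face of~$C$.} The corresponding vectors are linearly independent, and the face is cut out by $(\psi_\sigma,0,0)$. In particular, all $m+2$ vectors give vertices of~$C$.

\smallskip
(2) \emph{If $\sigma\in\K$ and $j\in[m]$ is less than all elements of $\sigma$, then $\sigma\cup\{j\}$ spans a simplex face of~$C$.} Put $\theta=j-\frac12$ and
\[
  (s,t)=\frac{2}{(m+1)\ve^j}\,(\theta,\ m+1-\theta).
\]
The function $(\varphi,s,t)$ is positive on $p,p'$, and its value on $v'_i$ is $\varphi(v_i)+w_i$, where $w_i=(2j-1-2i)\ve^{i-j}$. Thus $w_i>0$ for $i<j$, $w_j=-1$, and $w_i=O(\ve)$ for $i>j$. The vectors $v_i$, $i\in\sigma\cup\{j\}$, are linearly independent, because $\psi_\sigma(v_j)\ne0$. Hence there is a linear function $\chi=O(\ve)$ with $\chi(v_j)=0$ and $\chi(v_i)=-w_i$ for $i\in\sigma$. Take $\varphi=\psi_\sigma/\psi_\sigma(v_j)+\chi$. Then $\varphi(v_i)+w_i$ is zero for $i\in\sigma\cup\{j\}$ and, for small $\ve$, positive for all other~$i$.

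\smallskip
(3) \emph{If $\sigma\subset I$ and $\sigma\cup\{p\}$ lies in a proper face of $C$, then $\sigma\in\K$.} Such a face is cut out by a nonzero function $(\varphi,0,t)$ with $t\ge0$ and $\varphi(v_i)\ge t\,i\ve^i$ for all $i$, where equality holds for $i\in\sigma$. Suppose that $\sigma\notin\K$. Then $u=\sum_{i\in\sigma}v_i$ is an interior point of the cone generated by $v_1,\ldots,v_m$. So $u-cv_1$ lies in this cone for some $c>0$ independent of~$\ve$. Since $\varphi$ is nonnegative on the cone and $1\notin\sigma$,
\[
  c\,t\ve\le\varphi(u)=t\sum_{i\in\sigma}i\ve^i\le t\,m^2\ve^2 .
\]
For small $\ve$ this forces $t=0$ and $\varphi(u)=0$. Hence $\varphi=0$, a contradiction.

\smallskip
Let $\K'$ be a pulling triangulation of $\partial C$. A set of $k+1$ vertices belongs to $\K'$ by~(1) if it contains $p$ or $p'$, and by~(2) otherwise. By~(1) and~(3), the complex $\K'_{I\cup\{p\}}$ is obtained from $\K'_I$ by attaching the cone with apex $p$ over~$\K_I$. By~(2), the complex $\K'_I$ contains $\sigma\cup\{\min I\}$ for every $\sigma\in\K_I$. So the inclusion of $\K_I$ into the connected complex $\K'_I$ is null-homotopic, and the result follows.
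\end{proof}

\begin{thm}\label{torsion}
Let $n=2k+1\ge5$.
\begin{itemize}
\item[(1)] For every finite connected $2$-dimensional simplicial complex $\Gamma$ there is a dual neighbourly simple $n$-polytope $P$ such that $\Sigma^{k-2}\Gamma$ is, up to homotopy, a wedge summand of a full subcomplex of~$\K_P$.
\item[(2)] For every finite abelian group $G$ there is a dual neighbourly simple $n$-polytope $P$ such that $G$ is a direct summand of a homology group of~$\Z_P$. If $G\ne0$, then $\Z_P$ is not homotopy equivalent to a connected sum of products of spheres.
\end{itemize}
\end{thm}

\begin{proof}
For~(1), start from Theorem~\ref{universal} and apply Lemma~\ref{lift} $k-2$ times. For~(2), choose $\Gamma$ with $H_1(\Gamma)\cong G$, and let $\K_I$ be the full subcomplex given by~(1). Then $G$ is a direct summand of $\wt H_{k-1}(\K_I)$, and hence of $H_{|I|+k}(\Z_P)$ by~\eqref{hochster}. A connected sum of products of spheres has torsion-free homology.
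\end{proof}

\begin{rem}
By~\eqref{hochster}, the group $G$ is also a direct summand of $H_k(\cR_{\K_P})$, and it is on this real manifold that the hypothesis of~\cite[Theorem~1.4]{GL} is imposed. So that hypothesis cannot be removed in any of the dimensions it concerns. By Hochster's formula, the graded Betti numbers of the face ring of a neighbourly polytope of odd dimension at least $5$ can depend on the characteristic of the field.
\end{rem}

\section{Intersections of quadrics and elementary manifolds}

Here we construct the manifolds $E_q^{j,j'}$ and show that connected sums involving them persist when a variable is doubled.

\begin{constr}\label{quadrics}
Let $\ell_1,\ldots,\ell_m$ be smooth functions on an $n$-manifold $\Omega$ without boundary. Assume that $\cP=\{\ell_1\ge0,\ldots,\ell_m\ge0\}$ is compact and contractible, and that at each point of $\cP$ the functions vanishing there have independent differentials. We call $\cP$ a \emph{manifold with faces}; its $i$th face is $\cP\cap\{\ell_i=0\}$. For a vector of positive integers $\bj=(j_1,\ldots,j_m)$ put
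\[
  \Z(\bj)=\bigl\{(x,y_1,\ldots,y_m)\in\Omega\x\R^{j_1}\x\cdots\x\R^{j_m}\colon
  |y_i|^2=\ell_i(x)\text{ for all }i\bigr\}.
\]
The equations are nondegenerate. So $\Z(\bj)$ is a closed manifold of dimension $n+\sum(j_i-1)$, and it is stably parallelizable because $\cP$ is contractible.

Fix $v\in[m]$. Omit the variable $y_v$ and replace the $v$th equation by $\ell_v(x)\ge0$. This gives a compact manifold $N_v$ with boundary $\{\ell_v=0\}$, which depends only on the $j_i$ with $i\ne v$. Since $\ell_v$ is a collar coordinate, the subset $\{|y|^2\le\ell_v\}$ of $N_v\x\R^r$ is $N_v\x D^r$ with rounded corners. Let $\Z^v_+(\bj)$ be the \emph{half} of $\Z(\bj)$ where the first coordinate of $y_v$ is nonnegative. Taking $r=j_v$ and $r=j_v-1$, we obtain, as in~\cite[\S1]{GL},
\begin{equation}\label{book}
  \Z(\bj)\cong\partial(N_v\x D^{j_v}),\qquad \Z^v_+(\bj)\cong N_v\x D^{j_v-1}.
\end{equation}
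Replacing the first coordinate of $y_v$ by its absolute value retracts $\Z(\bj)$ onto its half.
\end{constr}

\begin{constr}\label{moore}
Let $q$ be a prime power. We first split $S^4$ into two symmetric thickened Moore spaces, by a standard construction from a link of two unknots. Consider the involution $\iota(z,w,t)=(z,-w,-t)$ of $\R^5=\C^2\x\R$. The circle $L=\{w=z^q\}$ in the equator $S^3\subset S^4$ is unknotted, and its linking number with $\iota L=\{w=-z^q\}$ is~$\pm q$. Let $U$ be a thin closed tubular neighbourhood of an unknotted disc bounded by $L$ in the upper hemisphere $S^4_+$, and put
\[
  V=\overline{S^4_+\sm U}\cup\iota U .
\]
This is $S^1\x D^3$ with a $2$-handle attached along $\iota L$, so $V\simeq S^1\cup_qe^2$. The closure of $S^4\sm V$ is $\iota V$. The corners of $V$ lie on two tori interchanged by $\iota$, so we can round them keeping this property.

Choose a smooth function $\phi$ on $S^4$ with $V=\{\phi\le0\}$ and with regular zero set $\partial V$. Replacing $\phi$ by $\phi-\phi\circ\iota$, we achieve $\phi\circ\iota=-\phi$. Extend $\phi$ to $\R^5$ radially, multiplying by a function of $|x|$ that equals $1$ near $|x|=1$ and vanishes near $0$ and~$\infty$. For small $\ve>0$ the functions
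\[
  \ell_1=1-|x|^2+\ve\phi(x),\qquad\ell_2=1-|x|^2-\ve\phi(x)
\]
define a starshaped manifold with faces $\cP_q\subset\R^5$. Its two faces are diffeomorphic to $V$ and are interchanged by~$\iota$. We fix these choices for each $q$. For $j,j'\ge2$ define
\begin{align*}
  N_q^j&=\bigl\{(x,y)\in\R^5\x\R^{j-1}\colon|y|^2=\ell_1(x),\ \ell_2(x)\ge0\bigr\},\\
  E_q^{j,j'}&=\bigl\{(x,y,y')\in\R^5\x\R^{j-1}\x\R^{j'-1}\colon
  |y|^2=\ell_1(x),\ |y'|^2=\ell_2(x)\bigr\}.
\end{align*}
The $(j+3)$-manifold $N_q^j$ is $\cP_q\x S^{j-2}$ with the spheres over the first face collapsed. Hence
\[
  N_q^j\simeq V*S^{j-2}\simeq S^j\cup_qe^{j+1}.
\]
By~\eqref{book} and the symmetry $\iota$,
\begin{equation}\label{Esym}
  E_q^{j,j'}\cong\partial(N_q^j\x D^{j'-1}),\qquad E_q^{j,j'}\cong E_q^{j',j}.
\end{equation}
\end{constr}

Let $d\ge5$. A \emph{$d$-block} is one of the parallelizable $d$-manifolds
\[
  S^j\x D^{d-j}\quad(2\le j\le d-2),\qquad N_q^j\x D^{d-j-3}\quad(2\le j\le d-3).
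\]
An \emph{elementary $d$-manifold} is the double of a $d$-block, that is, $S^j\x S^{d-j}$ or $E_q^{j,d-j-1}$. A block $B$ is simply connected, and $\partial B$ is connected because $H_1(B,\partial B)\cong H^{d-1}(B)=0$. So elementary manifolds are simply connected. Being doubles, they admit orientation-reversing diffeomorphisms, and their connected sums do not depend on orientations. The empty connected sum is~$S^d$.

\begin{lemma}\label{twoblocks}
Every elementary $d$-manifold $E$ contains $d$-blocks $B,B'$ such that $B\cup B'\ne E$ and the map $\wt H_i(B)\oplus\wt H_i(B')\to\wt H_i(E)$ is an isomorphism for $i<d$.
\end{lemma}

\begin{proof}
For a product of spheres take $S^j\x D^{d-j}$ and $D^j\x S^{d-j}$. For $E=E_q^{j,j'}$ take the two halves, which by~\eqref{book} are
\[
  B\cong N_q^j\x D^{j'-2},\qquad B'\cong N_q^{j'}\x D^{j-2}.
\]
They do not cover $E$. The intersection $B\cap B'$ retracts by deformation onto a copy of $\cP_q$, so it is contractible. The retraction $E\to B$ takes $B'$ into $B\cap B'$, and likewise with $B,B'$ interchanged. Hence our map is injective. Since $E$ is the double of $B$ and retracts onto it,
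\[
  \wt H_i(E)\cong\wt H_i(B)\oplus H_i(B,\partial B)\cong\wt H_i(B)\oplus H^{d-i}(B).
\]
So $\bigoplus_{i<d}\wt H_i(E)$ has order $q^2$, and the map is bijective.
\end{proof}

We recognize connected sums by the following form of the $h$-cobordism theorem, compare~\cite[Theorem~A1.1]{GL}.

\begin{lemma}\label{hcob}
Let $Q$ be a compact manifold of dimension at least $6$, and let $Q_1,\ldots,Q_s$ be disjoint compact submanifolds of codimension zero in its interior. Assume that $Q$, the $Q_i$ and all their boundaries are simply connected, and that $\bigoplus\wt H_*(Q_i)\to\wt H_*(Q)$ is an isomorphism. Then $Q$ is diffeomorphic to a boundary connected sum of the~$Q_i$.
\end{lemma}

\begin{proof}
Join the $Q_i$ by tubes into a boundary connected sum $Q'\subset Q$; if $s=0$, let $Q'$ be a ball. The closure $Q''$ of $Q\sm Q'$ is simply connected by van Kampen's theorem, and $H_*(Q'',\partial Q')=0$ by excision. So $Q''$ is a simply connected $h$-cobordism between $\partial Q'$ and $\partial Q$, and is a product.
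\end{proof}

\begin{lemma}\label{exchange}
Let $H=\bigoplus C_\alpha$ be a finite direct sum of cyclic groups of prime power order, and let $\pi\colon H\to H'$ be a split epimorphism. Then $\pi$ maps the sum of some of the $C_\alpha$ isomorphically onto~$H'$.
\end{lemma}

\begin{proof}
This is the exchange step of the Krull--Schmidt theorem. Assume $H'\ne0$, and let $D$ be a cyclic direct summand of $H'$ of prime power order. A section of $\pi$ writes the identity of $D$ as a sum of composites $D\to C_\alpha\to H'\to D$. The endomorphism ring of $D$ is local, so one of these composites is invertible. For this $\alpha$ the map $C_\alpha\to D$ is an isomorphism, and $\pi$ embeds $C_\alpha$ as a direct summand of~$H'$. Apply induction to the split epimorphism $H/C_\alpha\to H'/\pi(C_\alpha)$.
\end{proof}

\begin{prop}\label{doubling}
Let $W$ be a compact manifold whose boundary $M$ is a connected sum of elementary $d$-manifolds. Assume that the inclusion $M\to W$ has a right homotopy inverse. Then the double of $W$ is a connected sum of elementary $(d+1)$-manifolds.
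\end{prop}

\begin{proof}
The manifold $Q=W\x D^1$ is simply connected, and so is its boundary, the double of~$W$. The map $H_*(M)\to H_*(Q)$ is a split epimorphism. It kills the fundamental class, so $H_i(Q)=0$ for $i\ge d$. A collar of $M$ gives a copy of $M\x D^2$ in the interior of~$Q$.

Form the connected sum $M$ away from the blocks of Lemma~\ref{twoblocks}. We obtain $d$-blocks $B_\alpha\subset M$, not necessarily disjoint, with
\[
  \wt H_i(M)=\bigoplus_\alpha\wt H_i(B_\alpha)\quad\text{for }i<d.
\]
Multiplying them by disjoint small discs in $D^2$, we can place any finite number of copies of each $B_\alpha\x D^2$ disjointly in~$Q$.

Apply Lemma~\ref{exchange} to the torsion subgroups in each degree. It selects a collection of blocks of type $N_q^j\x D^{d-j-3}$ whose homology maps isomorphically onto the torsion of $H_*(Q)$. The homology of the blocks $S^j\x D^{d-j}$ maps onto $H_j(Q)$ modulo torsion. Choose integer combinations of their classes that map to a basis of this quotient. Each combination is represented by an embedded sphere with trivial normal bundle, obtained by joining parallel copies of the core spheres by tubes. The spheres have codimension at least $4$ in $Q$, so the tubes can realize any signs and can be kept disjoint from each other and from the selected blocks.

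We now have disjoint submanifolds $B\x D^2\subset Q$, where the $B$ are $d$-blocks. The sum of their reduced homology maps isomorphically both onto the torsion of $\wt H_*(Q)$ and, modulo torsion, onto the quotient. So it maps isomorphically onto $\wt H_*(Q)$. By Lemma~\ref{hcob}, $\partial Q$ is the connected sum of the manifolds $\partial(B\x D^2)$. These are the doubles of the $(d+1)$-blocks $B\x D^1$.
\end{proof}

\section{Neighbourly simplicial spheres: diffeomorphism}

A \emph{smooth model} of a simplicial sphere $\K$ is a manifold with faces $\cP$ together with a homeomorphism onto the cubical complex $([0,1],\{1\})^\K$ that takes the $i$th face to $\{x_i=0\}$. Then $\Z(\bj)$ is homeomorphic to the polyhedral product of the pairs $(D^{j_i},S^{j_i-1})$ over $\K$, since both spaces are the same quotient of $\cP\x\prod S^{j_i-1}$. In particular, $\Z(1,\ldots,1)$ is homeomorphic to $\cR_\K$, and $\Z(2,\ldots,2)$ gives a smooth structure on~$\Z_\K$.

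A simple polytope $P$ with its defining affine functions is a smooth model of $\K_P$, and $\Z(2,\ldots,2)$ is then the usual intersection of quadrics $\Z_P$~\cite[Chapter~6]{BP}. More generally, every PL sphere has a smooth model. Indeed, if all links in $\K$ are spheres, then $\cR_\K$ has a smooth structure in which the coordinate reflections are smooth (\cite{D}, see~\cite[\S1]{CJ}). The mirrors of these reflections meet transversally. We can take $\Omega=\cR_\K$, and for $\ell_i$ a smooth function with regular zero set that has the same sign as the $i$th coordinate.

To start the induction we use Wall's theorem on stable thickenings, in the following special case.

\begin{thm}[{\cite[\S5]{W}}]\label{wall}
Let $X$ be a finite simply connected complex of dimension $\kappa\ge3$. Any two compact stably parallelizable manifolds of the same dimension $r\ge2\kappa+1$ that are homotopy equivalent to $X$ and have simply connected boundaries are diffeomorphic.
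\end{thm}

\begin{thm}\label{classif}
Let $\K$ be a neighbourly sphere of dimension $2k\ge4$ on $[m]$ with a smooth model; for example, $\K=\K_P$ for a dual neighbourly simple $(2k+1)$-polytope~$P$.
\begin{itemize}
\item[(1)] For every $\bj\ne(1,\ldots,1)$ the manifold $\Z(\bj)$ is diffeomorphic to a connected sum of elementary manifolds. Its diffeomorphism type is determined by its graded homology groups.
\item[(2)] Let $d=m+2k+1$. For a nonempty $I\subset[m]\sm\{1\}$ put $j=|I|+k$ and write
\[
  \wt H_{k-1}(\K_I)\cong\ZZ^{a}\oplus\ZZ/q_1\oplus\cdots\oplus\ZZ/q_s,\qquad
  \wt H_k(\K_I)\cong\ZZ^{b},
\]
where the $q_i$ are prime powers. Then $\Z_\K$ is diffeomorphic to the connected sum, over all such $I$, of the manifolds
\[
  (S^j\x S^{d-j})^{\#a}\cs(S^{j+1}\x S^{d-j-1})^{\#b}\cs
  E_{q_1}^{j,d-j-1}\cs\cdots\cs E_{q_s}^{j,d-j-1}.
\]
\end{itemize}
\end{thm}

\begin{proof}
The closed $(2k+1)$-manifold $M=\Z(1,\ldots,1)$ is homeomorphic to $\cR_\K$, a subcomplex of the $m$-cube containing its $k$-skeleton. So $M$ is $(k-1)$-connected. By Poincar\'e duality, $H_{k+1}(M)$ is free and $H_i(M)=0$ for $k+2\le i\le2k$.

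Fix $v\in[m]$, and let $N$ be the corresponding half of $M$. It is a retract of $M$ and has nonempty boundary. Hence $N$ is simply connected, its reduced homology lies in degrees $k$ and $k+1$, and $H_{k+1}(N)$ is free. The Hurewicz map of $N$ is bijective in degree $k$ and surjective in degree $k+1$. By Whitehead's theorem, $N$ is homotopy equivalent to a wedge $X$ of spheres $S^k$, $S^{k+1}$ and Moore spaces $S^k\cup_qe^{k+1}$ with $q$ a prime power.

As $k\ge2$, each of these wedge summands has the homotopy type of a $(2k+1)$-block, namely
\[
  S^k\x D^{k+1},\qquad S^{k+1}\x D^k\qquad\text{or}\qquad N_q^k\x D^{k-2}.
\]
Let $Q'$ be the boundary connected sum of the products of these blocks with $D^2$, one for each summand, and let $Q=N\x D^2$. Both manifolds are stably parallelizable, have dimension $2k+3$ and are homotopy equivalent to~$X$. Both have simply connected boundaries: $\partial Q$ is the double of $N\x D^1$ along the connected manifold~$M$. By Theorem~\ref{wall} with $\kappa=k+1$, they are diffeomorphic. By~\eqref{book}, $\partial Q\cong\Z(\bj)$, where $j_v=2$ and $j_i=1$ for $i\ne v$. So this $\Z(\bj)$ is a connected sum of elementary manifolds.

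Now suppose that $\Z(\bj)$ is such a connected sum, and let $v\in[m]$ be arbitrary. The manifold $W=N_v\x D^{j_v}$ has boundary $\Z(\bj)$. The inclusion of the boundary has a right homotopy inverse, because the boundary contains $N_v\x\{\mathrm{pt}\}$. The double of $W$ is the manifold obtained from $\Z(\bj)$ by increasing $j_v$ by one. By Proposition~\ref{doubling}, it is again a connected sum of elementary manifolds. Induction gives the first statement of~(1).

Consider any connected sum of elementary $d$-manifolds, and identify $E_q^{j,j'}$ with $E_q^{j',j}$ by~\eqref{Esym}. By Lemma~\ref{twoblocks}, the number of summands $S^j\x S^{d-j}$ is the rank of $H_j$, or half of it if $2j=d$. The number of summands $E_q^{j,d-j-1}$ is the multiplicity of $\ZZ/q$ in $H_j$, or half of it if $2j=d-1$. So the homology groups determine the summands, which proves~(1).

For~(2) it remains to compare homology groups, using~\eqref{hochster} and Lemma~\ref{range}. The subset $I$ contributes $\ZZ^a\oplus\bigoplus\ZZ/q_i$ to $H_j(\Z_\K)$ and $\ZZ^b$ to $H_{j+1}(\Z_\K)$. By~\eqref{alexander}, its complement contributes $\ZZ^a$ to $H_{d-j}(\Z_\K)$ and $\ZZ^b\oplus\bigoplus\ZZ/q_i$ to $H_{d-j-1}(\Z_\K)$. Together these groups form the homology, in degrees strictly between $0$ and $d$, of the manifold displayed in~(2). Every nonempty proper subset of $[m]$ occurs exactly once as such an $I$ or its complement.
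\end{proof}

If there is no torsion and $\K$ is polytopal, Theorem~\ref{classif} reduces to the conclusion of~\cite[Theorem~1.4]{GL} for these manifolds. By Theorem~\ref{torsion}, in each odd dimension $n\ge5$ any finite list of prime powers $q$, with repetitions, occurs among the summands $E_q^{j,j'}$ of a single manifold~$\Z_P$.

\begin{expl}\label{smallex}
Apply Proposition~\ref{triangles} to
\[
  A=\{-31,-29,-11,-9,39,41\},\quad r_a=\tfrac1{10},\qquad B=\{-40,10,30\},\quad r_b=1,
\]
with any $a_0\in A$. We obtain a neighbourly simplicial $5$-polytope with $27$ vertices; let $P$ be its polar.

A triple $\{a,a',b\}$ satisfies~\eqref{rule} if and only if $a+a'=b$. The six pairs $\{a,a'\}$ that occur are the sides of the hexagon
\[
  41,\ -11,\ -29,\ 39,\ -9,\ -31,
\]
and their successive sums are $30,-40,10,30,-40,10$. A triple $\{b,b',a\}$ satisfies~\eqref{rule} if and only if $a=b+b'\pm1$. These twelve triangles form the mapping cylinder of a double covering of the $3$-cycle on $B$ by the hexagon, which is a M\"obius band. The triangles in $A$ form a cone with apex $a_0$, which meets the band exactly in the hexagon. There are no tetrahedra, and six edges between $A$ and $B$ lie in no triangle. Therefore
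\[
  (\K_P)_{A\sqcup B}\simeq\R P^2\vee\bigvee\nolimits_6S^1 .
\]
The $32$-dimensional manifold $\Z_P$ has $2$-torsion in $H_{11}$, and $E_2^{11,20}$ is one of its connected summands.

A simplicial complex with torsion in homology has at least six vertices. By~\eqref{alexander}, a polytope $P$ with torsion in $H_*(\Z_P)$ thus has at least $12$ facets. We have not determined the smallest number of facets in a dual neighbourly example.
\end{expl}

\end{document}
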